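\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bdd}{\mathrm b}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Fcr}{F_{\mathrm{cr}}}
\newcommand{\mucr}{\mu_{\mathrm{cr}}}
\newcommand{\F}{\mathscr F}
\newcommand{\cm}{\mathscr C}
\newcommand{\flow}{\mathscr S}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Op}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Prob}[1]{$(\mathrm P_{#1})$}

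\begin{document}

\title[Stratified solitary waves by convexity]{Large-amplitude stratified solitary water waves without small-amplitude theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Walsh, and Wheeler proved that every smooth, stably stratified shear flow with a free surface carries a continuous curve of solitary waves, which starts at the critical laminar flow and approaches horizontal stagnation. We give a short, self-contained proof of their theorem that uses no local bifurcation theory.

The kinetic part of the Lagrangian is convex, so the waves are fixed points of a map that preserves the cone of even monotone functions. Switching gravity off at infinity makes this map compact, and it also gives the flow force a sign that prevents any loss of compactness when gravity is restored. Waves of all sizes then come from the Leray--Schauder theorem, and real analyticity joins them into a curve.
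\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The density of sea water varies with depth, and ocean currents are usually sheared. Solitary waves in such water are rotational, so the complex-analytic methods of the classical theory do not apply to them. Large waves of this kind, with a free surface and arbitrary upstream data, were constructed by Chen, Walsh, and Wheeler \cite{CWW}. Their proof first finds small waves on a center manifold and then continues them globally. In this paper we obtain the same theorem by constructing waves of all sizes at once.

We work in a frame that moves with the wave speed $c>0$. The fluid occupies
\[
\Omega=\{(x,y)\in\R^2: -d<y<\eta(x)\},
\]
and its velocity $(u,v)$, density $\varrho>0$, and pressure $P$ satisfy the steady Euler equations
\begin{equation}\label{euler}
\left\{\begin{aligned}
(u-c)\varrho_x+v\varrho_y&=0,\\
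\varrho(u-c)u_x+\varrho vu_y&=-P_x,\\
\varrho(u-c)v_x+\varrho vv_y&=-P_y-g\varrho,\\
u_x+v_y&=0
\end{aligned}\right.\qquad\text{in }\Omega,
\end{equation}
where $g>0$ is the gravitational constant. The boundary conditions are
\begin{equation}\label{boundary}
v=(u-c)\eta_x\ \text{ and }\ P=P_{\mathrm{atm}}\quad\text{on }y=\eta(x),\qquad v=0\quad\text{on }y=-d.
\end{equation}
We exclude horizontal stagnation,
\begin{equation}\label{nostag}
u-c<0\quad\text{in }\overline\Omega,
\end{equation}
and call a solution a \emph{solitary wave} if, uniformly in $y$,
\begin{equation}\label{upstream}
(u,v)\to(c-Fu^*,0),\qquad \varrho\to\mathring\varrho,\qquad\eta\to0\qquad\text{as }|x|\to\infty.
\end{equation}
The positive functions $u^*(y)$ and $\mathring\varrho(y)$ are prescribed. As in \cite{CWW}, the stratification is stable: $\mathring\varrho'\le0$. The parameter $F>0$ is the \emph{Froude number}. Normalizing $u^*$ only rescales $F$, so we impose no normalization.

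A wave is \emph{supercritical} if $F$ exceeds the number $\Fcr$ defined in \eqref{mucr}. It is \emph{symmetric} if $u,\eta$ are even in $x$ and $v$ is odd. It is a \emph{wave of elevation} if each streamline other than the bed lies strictly above its height at infinity, and \emph{monotone} if the height of each such streamline strictly decreases with $|x|$.

\subsection{Statement of results}

The following is \cite[Theorem~1.1]{CWW}, where it is stated for $\alpha\le1/2$.

\begin{theorem}[Existence of large-amplitude solitary waves]\label{main}
Let $\alpha\in(0,1)$ and $c,g,d>0$, and let $\mathring\varrho,u^*\in C^{2+\alpha}([-d,0])$ be positive with $\mathring\varrho'\le0$. Then \eqref{euler}--\eqref{upstream} has a continuous curve of solutions
\[
\cm=\{(u(s),v(s),\eta(s),F(s)):s\in(0,\infty)\},
\]
with $u(s),v(s)\in C^{2+\alpha}(\overline{\Omega(s)})$ and $\eta(s)\in C^{3+\alpha}(\R)$, such that the following hold.
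\begin{enumerate}[label=\rm(\alph*)]
\item {\rm(Extreme wave limit)} $\displaystyle\lim_{s\to\infty}\inf_{\Omega(s)}|c-u(s)|=0$.
\item {\rm(Critical laminar flow)} $\displaystyle\lim_{s\to0}(u(s),v(s),\eta(s),F(s))=(c-\Fcr u^*,0,0,\Fcr)$.
\item {\rm(Symmetry and monotonicity)} Each wave on $\cm$ is a symmetric, monotone, supercritical wave of elevation.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Continuity and the limit in (b) have the same meaning as in \cite{CWW}. They hold in the uniform $C^{3+\alpha}$ norm for $\eta$, and in the uniform $C^{2+\alpha}$ norm for $(u,v)$ once the streamlines have been flattened.

(ii) The paper \cite{CWW} has further results that are not part of this theorem and that we do not reprove. Among them are the uniqueness of the small waves and the existence of a local analytic reparametrization at every point of their curve.
\end{remark}

\subsection{History of the problem}

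Small irrotational solitary waves were constructed by Friedrichs and Hyers \cite{FH}, among others. Amick and Toland \cite{AT} obtained large ones as limits of solutions of compact approximate problems posed in a cone; see \cite{BBB} for a related use of positive operators. Amick \cite{Am} and Amick and Turner \cite{ATu} found global connected sets of stratified waves in a channel when the upstream velocity is uniform. The displacement variable used below appears in \cite{ATu}, and its variational structure and truncation appear in the work of Turner \cite{Tu1,Tu2}. Our plan of approximating and passing to the limit belongs to this line of work.

For general shear flows a different scheme has been used. Wheeler \cite{Wh1} continued the small waves of Groves and Wahl\'en \cite{GW} to large amplitude. Chen, Walsh, and Wheeler \cite{CWW} added stratification, and obtained a curve by adapting the analytic theory of Dancer \cite{Da} and Buffoni and Toland \cite{BT}. They later streamlined the center manifold reduction \cite{CWW2}. The subsequent results on layered fluids \cite{Si} and on waves that may overhang \cite{HW,CWZ} again begin with a center manifold and proceed by analytic continuation.

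Three integral identities in Section~\ref{sec qual}, two for the Froude number and one for laminar flows, are taken from \cite{CWW}; they have antecedents in \cite{St,Wh2,LW}. Each takes a few lines in our variables, and we derive all three. Degree theory alone need not produce paths of solutions \cite{To}, and it has been combined with analyticity for this purpose by L\'opez-G\'omez and Sampedro \cite{LS}. What appears to be new here is that the flow force of the approximate problem has a favorable sign, and that this makes the entire small-amplitude theory unnecessary.

\subsection{Plan of the article}

In Section~\ref{sec form} we write the problem for the vertical displacement $w$ of the streamlines. Its principal part comes from a convex function $f(\nabla w)$, and we measure the size of a wave by $N(w)=\sup f(\nabla w)$. Section~\ref{sec lin} contains one coercivity inequality, which later serves for Fredholmness, monotonicity, and compactness. In Section~\ref{sec qual} we show that a symmetric monotone wave satisfies
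\begin{equation}\label{two bounds}
\Fcr^2<F^2\le\Fcr^2\sup(1+w_z),\qquad N(w)\le C\sup(1+w_z).
\end{equation}
These inequalities give (b) when $N\to0$ and (a) when $N\to\infty$. It therefore suffices to find a curve of such waves along which $N$ runs from $0$ to $\infty$.

Section~\ref{sec approx} constructs connected sets of approximate solutions and proves that their limits are solitary waves. Section~\ref{sec global} deduces that true waves with $N=1/k$ and $N=k$ can be joined by a path for every $k$, and then assembles the curve.

The argument needs no center manifold or Korteweg--de Vries scaling, no uniqueness or nondegeneracy of small waves, no symmetry theorem or edge point lemma, and no continuation through singular points. A routine regularity lemma is proved in Appendix~\ref{app reg}. Besides textbook facts, we use only the general theorems stated in Appendix~\ref{app quotes}.

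\section{Formulation}\label{sec form}

\subsection{Displacement formulation}

We label each streamline by its height $z$ at infinity and write it as $y=z+w(x,z)$. Up to a fixed change of the vertical variable, this is the Dubreil-Jacotin transformation used in \cite{CWW}. The unknown $w$ is defined on the strip $R=\R\times(-d,0)$, with top $T=\{z=0\}$ and bottom $B=\{z=-d\}$. Put $R^+=R\cap\{x>0\}$ and
\[
\rho=\mathring\varrho(z),\qquad a=\rho\,u^*(z)^2,\qquad\mu=F^{-2},\qquad J=1+w_z.
\]
We call $w$ \emph{admissible} if $w\in C^{3+\alpha}_\bdd(\overline R)$, $w|_B=0$, and $\inf J>0$. The subscript $\bdd$ indicates a finite uniform norm. On the half plane $\xi_2>-1$ define
\begin{equation}\label{def f}
f(\xi)=\frac{|\xi|^2}{2(1+\xi_2)},\qquad
f_1=\frac{\partial f}{\partial\xi_1}=\frac{\xi_1}{1+\xi_2},\qquad
f_2=\frac{\partial f}{\partial\xi_2}=\frac12-\frac{1+\xi_1^2}{2(1+\xi_2)^2}.
\end{equation}
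Since $f_{11}=(1+\xi_2)^{-1}$ and $\det D^2f=(1+\xi_2)^{-4}$, the Hessian of $f$ is positive definite. Also $\nabla f(0)=0$ and $D^2f(0)=I$. Unless another argument is shown, $f$ and its derivatives are evaluated at $\nabla w$.

For a given forcing $h$, consider
\begin{equation}\label{pde}
\dv\big(a\nabla f(\nabla w)\big)=g\rho'h\ \text{ in }R,\qquad af_2(\nabla w)=g\rho h\ \text{ on }T,\qquad w=0\ \text{ on }B.
\end{equation}
For $0\le\delta\le1$, let \Prob{\delta} denote \eqref{pde} with
\[
h=\mu\chi_\delta(w+\delta),\qquad\chi_\delta(x)=e^{-\delta^2x^2}.
\]
Problem \Prob{0}, in which $h=\mu w$, is the water wave problem.

\begin{lemma}\label{equivalence}
Let $w$ be an admissible solution of \Prob{0} with $\mu=F^{-2}$, and suppose that $w,\nabla w\to0$ uniformly as $|x|\to\infty$. Set $\eta=w|_T$ and, at the point $(x,z+w)$,
\begin{equation}\label{physical}
u-c=-\frac{Fu^*(z)}{J},\quad v=(u-c)w_x,\quad\varrho=\rho,\quad
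P=P_{\mathrm{atm}}+g\int_z^0\rho-g\rho w+F^2af_2.
\end{equation}
This is a solution of \eqref{euler}--\eqref{upstream} with the regularity stated in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
The regularity and \eqref{boundary}--\eqref{upstream} are immediate. Define $Z(x,y)$ by $y=Z+w(x,Z)$, so that $\nabla Z=(-w_x,1)/J$. Then $(u-c,v)=Fu^*(Z)(-Z_y,Z_x)$ is divergence free and tangent to the level sets of $Z$. This gives the first and last equations in \eqref{euler}. The Bernoulli quantity
\[
P+\tfrac12\varrho\big((u-c)^2+v^2\big)+g\varrho y=P_{\mathrm{atm}}+g\int_z^0\rho+g\rho z+\tfrac12F^2a
\]
depends only on $z$, so momentum is balanced along streamlines. In the variables $(x,z)$ the material derivative is $(u-c)\partial_x$, and $\partial_y=J^{-1}\partial_z$. Hence
\[
\varrho(u-c)v_x+\varrho vv_y+P_y+g\varrho=J^{-1}\big(F^2\dv(a\nabla f)-g\rho'w\big)=0,
\]
and momentum is balanced vertically as well. These two directions are independent.
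\end{proof}

Both gravity terms in \eqref{pde} are described by one measure $\sigma$ on $[-d,0]$, which is positive because $\rho'\le0$:
\[
\int h\,d\sigma=g\rho(0)h(0)-g\int_{-d}^0\rho'h\,dz,\qquad\hat h(z)=\int_{[z,0]}h\,d\sigma.
\]
If $\varphi(-d)=0$, then $\int h\varphi\,d\sigma=\int\hat h\varphi_z\,dz$. Multiplying \eqref{pde} by such a $\varphi$ and integrating in $z$ gives, for each $x$,
\begin{equation}\label{slice}
\int(af_1)_x\,\varphi\,dz=\int af_2\,\varphi_z\,dz-\int h\varphi\,d\sigma.
\end{equation}

\subsection{Flow force}

For an admissible solution of \Prob{\delta}, define
\begin{equation}\label{flow force}
\flow(x)=\int a\,\frac{w_z^2-w_x^2}{2J}\,dz-\mu\chi_\delta\int\big(\tfrac12w^2+\delta w\big)\,d\sigma.
\end{equation}
When $\delta=0$, this is the usual flow force divided by $F^2$, minus a constant.

\begin{lemma}[Sign of the flow force]\label{sign}
Let $w\ge0$ be an even admissible solution of \Prob{\delta} with $\mu\ge0$, and suppose that $w,\nabla w\to0$ uniformly as $|x|\to\infty$. Then $\flow\le0$, and $\flow\equiv0$ if $\delta=0$.
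\end{lemma}

\begin{proof}
The first integrand in \eqref{flow force} is $a(f-w_xf_1)$. Its $x$-derivative is $af_2w_{xz}-(af_1)_xw_x$. Taking $\varphi=w_x$ in \eqref{slice}, we find
\[
\flow'=-\mu\chi_\delta'\int\big(\tfrac12w^2+\delta w\big)\,d\sigma.
\]
This is nonnegative for $x\ge0$ and vanishes if $\delta=0$. Moreover, $\flow$ is even and tends to $0$ at infinity.
\end{proof}

\subsection{Function spaces and the operator equation}

Let $V=\{\varphi\in H^1(R):\varphi|_B=0\}$, with norm $\n\varphi_V=\n{\nabla\varphi}_{L^2}$. Write $\ip\cdot\cdot$ and $\n\cdot_\sigma$ for the inner product and norm of $L^2_\sigma=L^2(dx\,d\sigma)$. The weak form of \eqref{pde} is
\begin{equation}\label{weak}
\int_Ra\nabla f(\nabla w)\cdot\nabla\varphi=\ip h\varphi\qquad\text{for }\varphi\in V.
\end{equation}
Integration by parts gives
\begin{equation}\label{trace}
\n\varphi_\sigma^2=2g\int_R\rho\varphi\varphi_z\le C\n\varphi_{L^2}\n\varphi_V\qquad\text{for }\varphi\in V.
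\end{equation}
By \eqref{trace} and Rellich's theorem, multiplication by a smooth function of $x$ that vanishes at infinity is compact from $V$ to $L^2_\sigma$.

Let $X$ be the space of functions in $V\cap C^{3+\alpha}_\bdd(\overline R)$ that are even in $x$. Its elements tend to $0$ at infinity together with three derivatives. Let $Y$ be the space of functionals $\varphi\mapsto\int_RG\cdot\nabla\varphi$ on $V$, where $G\in L^2\cap C^{2+\alpha}_\bdd$ has $G_1$ odd and $G_2$ even in $x$. We give $Y$ the quotient norm. On the open set $\Op=\{(w,\mu)\in X\times\R:\inf J>0\}$, problem \Prob{0} becomes
\[
\F(w,\mu)=0,\qquad\text{where }\F(w,\mu)\in Y\text{ is given by }G=a\nabla f(\nabla w)-\mu(0,\hat w).
\]
The components of $\nabla f(\nabla w)$ are polynomials in $\nabla w$ without constant term, multiplied by powers of $J^{-1}$. Since inversion is analytic in the Banach algebra $C^{2+\alpha}_\bdd$, the map $\F\colon\Op\to Y$ is real analytic.

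Finally, set
\begin{align*}
\K&=\{w\in V: w\text{ is even in }x,\ w_x\le0\text{ in }R^+\},\\
\W&=\{(w,\mu)\in\Op:\F(w,\mu)=0,\ w\in\K\setminus\{0\},\ \mu\ge0\},\qquad N(w)=\sup_Rf(\nabla w).
\end{align*}
The set $\K$ is a closed convex cone in $V$, and its elements are nonnegative. The set $\W$ of waves carries the topology of $X\times\R$, and $N\colon\W\to(0,\infty)$ is continuous.

\section{Linearized operators}\label{sec lin}

\subsection{The Sturm--Liouville problem}

Define
\begin{equation}\label{mucr}
\frac1{\Fcr^2}=\mucr=\min\Big\{\int a\varphi_z^2\,dz:\ \varphi\in H^1(-d,0),\ \varphi(-d)=0,\ \int\varphi^2\,d\sigma=1\Big\}.
\end{equation}
This is the least $\mu$ for which the linearization of \Prob{0} at $w=0$ has a nonzero solution independent of $x$. It therefore agrees with the definition in \cite{CWW}. The minimum is positive and is attained by some $\Phi\ge0$, whose Euler--Lagrange equation is
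\begin{equation}\label{Phi}
a\Phi'=\mucr\hat\Phi.
\end{equation}
Thus $\Phi$ is nondecreasing, so $\Phi(0)>0$. Then \eqref{Phi} gives $\Phi'>0$ on $[-d,0]$.

\subsection{Coercivity and Fredholm properties}

For admissible $w$ and $w^\circ$, put
\[
A[w,w^\circ]=\int_0^1D^2f\big(t\nabla w+(1-t)\nabla w^\circ\big)\,dt,
\]
so that $\nabla f(\nabla w)-\nabla f(\nabla w^\circ)=A[w,w^\circ]\nabla(w-w^\circ)$. This matrix is bounded and uniformly positive definite. It tends to $I$ at infinity if $\nabla w$ and $\nabla w^\circ$ tend to $0$.

\begin{lemma}[Coercivity]\label{coercive}
Let $A$ be a bounded, uniformly positive definite matrix field on $R$ with $A\to I$ uniformly as $|x|\to\infty$. Suppose that $A_n\to A$ uniformly and $\mu_n\to\mu<\mucr$. Then there are $\kappa>0$ and an even $\zeta\in C_{\mathrm c}^\infty(\R)$ such that, for large $n$,
\[
\int_RaA_n\nabla\varphi\cdot\nabla\varphi-\mu_n\n\varphi_\sigma^2+\ip{\zeta\varphi}\varphi\ge\kappa\n\varphi_V^2\qquad\text{for all }\varphi\in V.
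\]
\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1/2)$ and $M$ so that, for large $n$, we have $\mu_n\le(1-2\epsilon)\mucr$, $A_n\ge\epsilon I$ everywhere, and $A_n\ge(1-\epsilon)I$ for $|x|\ge M$. Take $\zeta\ge0$ with $\zeta=\mucr$ on $[-M,M]$. Each vertical segment then contributes at least $\epsilon\int a|\nabla\varphi|^2\,dz$ to the left side. This is clear for $|x|\le M$ and follows from \eqref{mucr} for $|x|\ge M$.
\end{proof}

\begin{lemma}[Fredholm property]\label{fredholm}
If $(w,\mu)\in\Op$ and $\mu<\mucr$, then $\F_w(w,\mu)\colon X\to Y$ is Fredholm of index $0$.
\end{lemma}

\begin{proof}
The derivative sends $U$ to the functional $\varphi\mapsto\int_RaA[w,w]\nabla U\cdot\nabla\varphi-\mu\ip U\varphi$. Add the term $\ip{\zeta U}\varphi$ from Lemma~\ref{coercive}. The resulting operator is invertible from $X$ to $Y$, by the Lax--Milgram theorem and Theorem~\ref{linear}(ii); evenness of the solution follows from uniqueness. The added term corresponds to $G=(0,\zeta\hat U)$, and it is compact by the Arzel\`a--Ascoli theorem.
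\end{proof}

\section{Qualitative properties}\label{sec qual}

\subsection{Bounds on the Froude number}

\begin{lemma}[Lower bound]\label{supercritical}
Let $w\ge0$ be a nonzero admissible solution of \Prob{0} with $\nabla w\to0$ uniformly as $|x|\to\infty$. Then $\mu<\mucr$.
\end{lemma}

\begin{proof}
Set $m(x)=\int af_1\Phi\,dz$, which tends to $0$ as $x\to\pm\infty$. By \eqref{Phi}, $\int aw_z\Phi'\,dz=\mucr\int w\Phi\,d\sigma$. Combining this with \eqref{slice} gives
\[
m'=(\mucr-\mu)\int w\Phi\,d\sigma-\int a(w_z-f_2)\Phi'\,dz,\qquad w_z-f_2=\frac{w_x^2+(1+2J)w_z^2}{2J^2}.
\]
If $\mu\ge\mucr$, then $m'\le0$ and hence $m'\equiv0$. Since $\Phi'>0$, this forces $\nabla w\equiv0$, a contradiction.
\end{proof}

\begin{lemma}[Upper bound]\label{upper}
If $(w,\mu)\in\W$, then $\mucr\le\mu\sup J$. In particular, $0<\mu<\mucr$ on $\W$.
\end{lemma}

\begin{proof}
On $x=0$ we have $w_x=0$, and $\flow=0$ by Lemma~\ref{sign}. So \eqref{mucr} gives
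\[
\frac1{\sup J}\int aw_z^2\,dz\le\int\frac{aw_z^2}J\,dz=\mu\int w^2\,d\sigma\le\frac\mu{\mucr}\int aw_z^2\,dz\qquad\text{at }x=0.
\]
The last integral is positive, since $0\le w\le w(0,\cdot)$ and $w\ne0$.
\end{proof}

\subsection{Bound on the velocity}

The corresponding estimate in \cite{CWW} comes from an equation for the pressure, following Varvaruca \cite{Va}. It is quicker to subtract a potential from the stream function.

\begin{lemma}\label{velocity}
There is a constant $C$ such that $N(w)\le C\sup J$ for all $(w,\mu)\in\W$.
\end{lemma}

\begin{proof}
With $Z$ as in Lemma~\ref{equivalence}, we have $f_1=-Z_x$ and $f_2=\frac12(1-|\nabla Z|^2)$. The chain rule gives $\partial_xf_1+\partial_zf_2=-\Delta Z$, where the left side is computed in $(x,z)$ and the right side in $(x,y)$. Hence the stream function $\psi=\int_{-d}^Z\sqrt a\,dz$ satisfies Yih's equation
\[
\sqrt a\,\Delta\psi=\tfrac12a'-\mu g\rho'w\qquad\text{in }\Omega.
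\]
On the surface, $0\le\mu g\rho\eta=af_2<a/2$. So $|\nabla Z|\le1$ there, and $\mu\eta\le C$. Since $0\le w\le\eta+d$ and $\mu<\mucr$, it follows that $|\psi|+|\Delta\psi|\le C$ in $\Omega$.

Extend $\psi$ by odd reflection across the bed to the doubled domain $\Omega'$. Let $\Gamma$ be the convolution of $(\psi-\Delta\psi)\mathbf 1_{\Omega'}$ with the fundamental solution of $1-\Delta$ on $\R^2$. This kernel lies in $W^{1,1}(\R^2)$, so $\Gamma\in C^1$ and $|\nabla\Gamma|\le C$. Each first derivative $U$ of $\psi-\Gamma$ is bounded, solves $\Delta U=U$ in $\Omega'$, and satisfies $|U|\le C$ on $\partial\Omega'$. The maximum principle gives $|U|\le C+\epsilon\cosh x$ for every $\epsilon>0$. Therefore $|\nabla\psi|\le C$, which means that $1+w_x^2\le CJ^2$. Finally,
\[
2f(\nabla w)=\frac{1+w_x^2}J+J-2\le CJ.\qedhere
\]
\end{proof}

\subsection{Laminar flows}

\begin{lemma}\label{laminar}
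Let $K=K(z)\ge0$ be an admissible solution of \Prob{0} with $\mu\ge0$ and $\flow\le0$. Then $K\equiv0$.
\end{lemma}

\begin{proof}
The equation integrates to $af_2(0,K')=\mu\hat K\ge0$. As $f_2(0,t)$ has the sign of $t$, we get $K'\ge0$. Multiplying by $K'$ and integrating gives $\int aK'f_2\,dz=\mu\int K^2\,d\sigma$. Thus
\[
0\ge\flow=\int a\big(f-\tfrac12K'f_2\big)\,dz=\frac14\int\frac{a\,(K')^3}{(1+K')^2}\,dz,
\]
and so $K'\equiv0$.
\end{proof}

\subsection{Monotonicity}

\begin{lemma}[Strict monotonicity]\label{strict}
If $(w,\mu)\in\W$, then $w_x<0$ for $x>0$ and $-d<z\le0$. Consequently $w>0$ in $R\cup T$.
\end{lemma}

\begin{proof}
Let $U=w_x$ and $A=A[w,w]$. In $R^+$ we have $U\le0$, $U\not\equiv0$, and $\dv(aA\nabla U)=\mu g\rho'U\ge0$. Hence $U<0$ in $R^+$ by the strong maximum principle. At a zero of $U$ on $T\cap\{x>0\}$, the Hopf lemma would give $U_x=0$ and $U_z>0$. This contradicts the boundary condition $a(A\nabla U)_2=\mu g\rho U$.
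\end{proof}

The next proof is an energy version of the maximum principle in domains of small measure \cite{BN}.

\begin{lemma}[Open property]\label{open}
The set $\W$ is open in $\F^{-1}(0)$.
\end{lemma}

\begin{proof}
Let $(w_n,\mu_n)\in\F^{-1}(0)$ converge to $(w,\mu)\in\W$. For large $n$ we have $w_n\ne0$ and $\mu_n>0$, and we must show that $w_n\in\K$.

Let $U$ be a difference quotient of $w_n$ in $x$. Testing its equation with $U$ and using \eqref{trace} gives $\n U_V^2\le C\n U_\sigma^2\le C\n U_{L^2}\n U_V$. Therefore $\partial_xw_n\in V$. This function is odd, so $\varphi_n=(\partial_xw_n)^+\mathbf 1_{\{x>0\}}$ also lies in $V$. Test the differentiated equation with $\varphi_n$ and apply Lemma~\ref{coercive} with $A_n=A[w_n,w_n]$. For large $n$ we obtain
\[
\kappa\n{\varphi_n}_V^2\le\ip{\zeta\varphi_n}{\varphi_n}.
\]
Suppose that $\varphi_n\ne0$ along a subsequence, and normalize so that $\n{\varphi_n}_V=1$. By Lemma~\ref{strict}, $\varphi_n$ eventually vanishes on each compact subset of $R^+$, so $\varphi_n\rightharpoonup0$ in $V$. Then $\zeta\varphi_n\to0$ in $L^2_\sigma$, which contradicts the inequality above.
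\end{proof}

\section{Approximate existence theory}\label{sec approx}

Throughout this section $k\ge2$ is fixed, and constants may depend on $k$.

\subsection{Truncation and the solution operator}

The set $D=\{f\le k\}$ is the closed disk with center $(0,k)$ and radius $r=\sqrt{k^2+2k}$. It is a compact subset of $\{\xi_2>-1\}$. We replace $f$ by a smooth function $\tilde f$ on $\R^2$, even in $\xi_1$, such that
\begin{equation}\label{truncation}
\tilde f=f\ \text{ on }D,\qquad C^{-1}I\le D^2\tilde f\le CI\ \text{ on }\R^2.
\end{equation}
For example, take $\tilde f=\omega f+M\theta(|\xi-(0,k)|)$ with $M$ large. Here $\omega\in C_{\mathrm c}^\infty(\{\xi_2>-1\})$ is even in $\xi_1$ and equals $1$ near $D$. The smooth function $\theta$ vanishes on $[0,r]$, has $\theta''>0$ on $(r,\infty)$, and has $\theta''=1$ near infinity.

Convexity gives $\{\tilde f\le k\}=D$. Put $\tilde N(w)=\sup\tilde f(\nabla w)$. If $\tilde N(w)\le k$, then the truncation has no effect and $\tilde N(w)=N(w)$.

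For $h\in L^2_\sigma$, let $\T h$ be the minimizer over $V$ of the uniformly convex functional
\[
w\longmapsto\int_Ra\tilde f(\nabla w)-\ip hw.
\]
It is the unique solution in $V$ of \eqref{weak} with $\tilde f$ in place of $f$.

\begin{lemma}[Invariance of the cone]\label{cone}
The map $\T\colon L^2_\sigma\to V$ is Lipschitz. If $h$ is even in $x$ and nonincreasing in $|x|$, then $\T h\in\K$.
\end{lemma}

\begin{proof}
Let $w_i=\T h_i$ for $i=1,2$. Suppose that $\varphi\in V$ and that, at almost every point, $\nabla\varphi$ equals either $\nabla(w_1-w_2)$ or $0$. Subtracting the two equations and using \eqref{truncation} gives
\begin{equation}\label{monotone}
\n\varphi_V^2\le C\ip{h_1-h_2}\varphi.
\end{equation}
The choice $\varphi=w_1-w_2$ proves the Lipschitz bound.

Now let $w=\T h$, and write $w^\lambda(x,z)=w(2\lambda-x,z)$. Since $\tilde f$ is even in $\xi_1$, we have $w^\lambda=\T h^\lambda$. Taking $\lambda=0$ shows that $w$ is even. For $x>\lambda>0$ we have $|2\lambda-x|<x$, so $h\le h^\lambda$ there. Then \eqref{monotone} with $\varphi=(w-w^\lambda)^+\mathbf 1_{\{x>\lambda\}}$ gives $w\le w^\lambda$ for $x>\lambda$. As $\lambda>0$ is arbitrary, $w$ is nonincreasing for $x>0$.
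\end{proof}

The truncated form of \Prob{\delta} is
\begin{equation}\label{fixed}
w=\T\big(\mu\chi_\delta(w+\delta)\big).
\end{equation}
By a \emph{box} we mean a set $Q=(x_0,x_0+1)\times(-d,0)$. The next lemma is proved in Appendix~\ref{app reg}.

\begin{lemma}[Regularity]\label{regularity}
Let $w\in V$ solve \eqref{fixed} with $0\le\delta\le1$ and $0\le\mu\le\Lambda$. If $\n{\nabla w}_{L^2(Q)}\le\Lambda$ for every box $Q$, then $w\in C^{3+\alpha}_\bdd(\overline R)$, with norm at most $C(k,\Lambda)$.
\end{lemma}

\subsection{Connected sets of approximate solutions}

\begin{proposition}\label{continuum}
Let $0<\delta\le1$.
\begin{enumerate}[label=\rm(\roman*)]
\item Every solution $(w,\mu)\in\K\times[0,\infty)$ of \eqref{fixed} has $\mu\le C$, where $C$ is independent of $\delta$.
\item There is a set $\mathcal C_\delta$ of such solutions, connected in $V\times\R$, on which $\tilde N$ is continuous and takes both the value $0$ and a value greater than $k$.
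\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use Picone's test function. Fix a smooth, compactly supported $\varphi\in V$ that does not vanish identically on $T$, and put $t=\varphi/(w+\delta)$. Testing the equation with $t\varphi\in V$ and using \eqref{truncation} gives
\[
\mu\ip{\chi_\delta\varphi}\varphi=\int_Ra\nabla\tilde f(\nabla w)\cdot(2t\nabla\varphi-t^2\nabla w)
\le\int_Ra\big(2C|t\nabla w||\nabla\varphi|-C^{-1}|t\nabla w|^2\big)\le C'\n\varphi_V^2.
\]
Since $\chi_\delta\ge\chi_1$, this bounds $\mu$.

(ii) Let $\Pi\colon V\to\K$ be the nearest point projection, which is Lipschitz. The map
\[
V\times[0,\infty)\ni(w,\mu)\longmapsto\T\big(\mu\chi_\delta(\Pi w+\delta)\big)\in V
\]
is continuous and vanishes at $\mu=0$. It is compact because $\chi_\delta$ vanishes at infinity. It takes values in $\K$ by Lemma~\ref{cone}, so its fixed points solve \eqref{fixed}. Theorem~\ref{LS} provides an unbounded connected set $\mathcal C_\delta$ of fixed points containing $(0,0)$.

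By Lemma~\ref{regularity} and interpolation, a sequence in $\mathcal C_\delta$ that converges in $V\times\R$ also converges in $C^1_\bdd\times\R$. So $\tilde N$ is continuous on $\mathcal C_\delta$. Suppose that $\tilde N\le k$ throughout $\mathcal C_\delta$. Then $\nabla w$, and hence $w$, is uniformly bounded there. Together with (i) and the estimate $\n w_V\le C\mu\n{\chi_\delta(w+\delta)}_\sigma$, this makes $\mathcal C_\delta$ bounded, a contradiction.
\end{proof}

\subsection{Compactness}

The following result covers both the limit $\delta\to0$ and, when every $\delta_n$ is $0$, the compactness of sets of true waves.

\begin{proposition}\label{compact}
Let $\delta_n\in[0,1]$ tend to $0$. Let $(w_n,\mu_n)\in\Op$ solve \Prob{\delta_n}, with $w_n\in\K$, $\mu_n\ge0$, and $1/k\le N(w_n)\le k$. Then a subsequence converges in $X\times\R$ to a point of $\W$.
\end{proposition}

\begin{proof}
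Write $\chi_n=\chi_{\delta_n}$. Since $\nabla w_n$ takes values in $D$, the pair $(w_n,\mu_n)$ solves \eqref{fixed}. The $\mu_n$ are bounded, by Proposition~\ref{continuum}(i) when $\delta_n>0$ and by Lemma~\ref{supercritical} when $\delta_n=0$. So the $w_n$ are bounded in $C^{3+\alpha}_\bdd$ by Lemma~\ref{regularity}. Along a subsequence, $\mu_n\to\mu$ and $w_n\to w$ in $C^3_\loc(\overline R)$. The limit is an admissible solution of \Prob{0} that is even, nonnegative, and nonincreasing in $|x|$. It has $\flow\le0$ by Lemma~\ref{sign}.

\emph{The limit is a solitary wave.} By monotonicity and the $C^{3+\alpha}_\bdd$ bound, the translates $w(\cdot+t,\cdot)$ converge in $C^3_\loc(\overline R)$ as $t\to\infty$ to a solution $K(z)\ge0$ with $\flow\le0$. Lemma~\ref{laminar} gives $K=0$. Hence $w$ and three of its derivatives vanish at infinity. For $|x|\ge M$ we have $0\le w_n(x,z)\le w_n(M,z)$, so $w_n\to w$ uniformly on $R$. By interpolation the convergence holds in $C^3_\bdd$. In particular $N(w)\ge1/k$, and Lemma~\ref{supercritical} gives $\mu<\mucr$.

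\emph{Convergence in $X$.} The difference $U_n=w_n-w$ satisfies, for compactly supported $\varphi\in V$,
\begin{equation}\label{difference}
\int_RaA[w_n,w]\nabla U_n\cdot\nabla\varphi=\ip{\mu_n\chi_nU_n+e_n}\varphi,\qquad e_n=(\mu_n\chi_n-\mu)w+\mu_n\delta_n\chi_n.
\end{equation}
The forcing tends to $0$ in $C^3_\bdd$, because $w$ decays with its derivatives. So $U_n\to0$ in $C^{3+\alpha}_\bdd$ by Theorem~\ref{linear}(ii).

Next, test the equation for $w_n$ with $w_n$, and apply Lemma~\ref{coercive} with $A_n=A[w_n,0]$. Since $\chi_n\le1$, for large $n$ we get
\[
\kappa\n{w_n}_V^2\le\ip{\zeta w_n}{w_n}+\mu_n\n{\delta_n\chi_n}_\sigma\n{w_n}_\sigma.
\]
The first term on the right is bounded, and $\n{\delta_n\chi_n}_\sigma\le C\delta_n^{1/2}$. Thus the $w_n$ are bounded in $V$, and $w\in V$. It follows that $e_n\to0$ in $L^2_\sigma$ and that we may take $\varphi=U_n$ in \eqref{difference}. Lemma~\ref{coercive}, now with $A_n=A[w_n,w]$, gives
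\[
\kappa\n{U_n}_V^2\le\ip{\zeta U_n}{U_n}+\n{e_n}_\sigma\n{U_n}_\sigma.
\]
Therefore $U_n\to0$ in $V$.
\end{proof}

\section{Large-amplitude existence theory}\label{sec global}

\subsection{Global continuation}

\begin{lemma}\label{structure}
The space $\W$ is locally path connected, and $N\colon\W\to(0,\infty)$ is proper.
\end{lemma}

\begin{proof}
By Lemma~\ref{open}, $\W$ is open in the zero set of the analytic map $\F$. By Lemmas~\ref{fredholm} and \ref{supercritical}, the derivative of $\F$ is Fredholm at each point of $\W$. So Theorem~\ref{analytic} applies. Properness is Proposition~\ref{compact} with $\delta_n=0$.
\end{proof}

\begin{lemma}\label{paths}
For every $k\ge2$, some path in $\W$ joins $\{N=1/k\}$ to $\{N=k\}$.
\end{lemma}

\begin{proof}
Suppose not. Split the compact set $\W\cap\{1/k\le N\le k\}$ into the set $W_1$ of points that can be joined to $\{N=1/k\}$ by a path in $\W$, and its complement $W_2$. Either set may be empty. Path components of $\W$ are open, so $W_1$ and $W_2$ are compact. By assumption $W_2$ contains all waves with $N=k$. Choose disjoint closed neighborhoods $E_1,E_2$ of $W_1,W_2$ in $V\times\R$.

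By Lemma~\ref{regularity}, the points of $\mathcal C_\delta$ with $\tilde N\le k$ lie in $\Op$ and solve \Prob{\delta}. So Proposition~\ref{compact} shows that, for small $\delta>0$,
\[
\mathcal C_\delta\cap\{1/k\le\tilde N\le k\}\subset E_1\cup E_2,\qquad
\mathcal C_\delta\cap\{\tilde N=1/k\}\subset E_1,\qquad
\mathcal C_\delta\cap\{\tilde N=k\}\subset E_2.
\]
Then $\mathcal C_\delta$ is the disjoint union of its two relatively closed subsets
\[
\{\tilde N\le1/k\}\cup\big(E_1\cap\{\tilde N\le k\}\big)\qquad\text{and}\qquad
\{\tilde N\ge k\}\cup\big(E_2\cap\{\tilde N\ge1/k\}\big).
\]
Both are nonempty by Proposition~\ref{continuum}(ii). This contradicts the connectedness of $\mathcal C_\delta$.
\end{proof}

These paths are turned into a single curve by the argument of K\"onig's infinity lemma.

\begin{theorem}[Global curve]\label{curve}
There is a continuous map $\gamma\colon(0,\infty)\to\W$ such that $N(\gamma(s))\to0$ as $s\to0$ and $N(\gamma(s))\to\infty$ as $s\to\infty$.
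\end{theorem}

\begin{proof}
By Lemma~\ref{structure}, the components of an open subset of $\W$ are open and path connected. In particular, only finitely many of them meet a given compact subset of that open set. Every path from Lemma~\ref{paths} meets the compact set $\{N=1\}$. So one component $\U_0$ of $\W$ contains these paths for infinitely many $k$, and both $N$ and $1/N$ are unbounded on $\U_0$. Fix $p_0\in\U_0$.

Suppose that $\U_j$ is a component of $\{N>j\}$ on which $N$ is unbounded, and that $p_j\in\U_j$. Choose $b>\max\{N(p_j),j+1\}$. From any point of $\U_j$ with $N>b$, follow a path toward $p_j$ until $N$ first equals $b$. This shows that the point lies in one of the finitely many components of $\{N>j+1\}$ that meet $\{N=b\}$. Hence $N$ is unbounded on some component $\U_{j+1}\subset\U_j$ of $\{N>j+1\}$. Pick $p_{j+1}\in\U_{j+1}$, and join $p_j$ to $p_{j+1}$ inside $\U_j$.

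Concatenating these paths defines $\gamma$ on $[1,\infty)$, with $\gamma(1)=p_0$ and $N(\gamma(s))\to\infty$. The same construction with $1/N$ in place of $N$ defines $\gamma$ on $(0,1]$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\gamma(s)=(w(s),\mu(s))$, and set $F(s)=\mu(s)^{-1/2}$. Lemma~\ref{equivalence} turns $\gamma$ into a curve $\cm$ of solitary waves. It is continuous by \eqref{physical}, since $\gamma$ is continuous in $X\times\R$. Part (c) follows from the evenness of $w$ and Lemmas~\ref{supercritical} and \ref{strict}. Lemmas~\ref{supercritical}--\ref{velocity} give the bounds \eqref{two bounds}.

As $s\to\infty$ we have $N\to\infty$, and hence $\sup J\to\infty$. By \eqref{physical} and \eqref{two bounds},
\[
\inf_{\Omega(s)}|c-u(s)|\le\frac{F\max u^*}{\sup J}\le\frac{\Fcr\max u^*}{\sqrt{\sup J}}\longrightarrow0.
\]
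This proves (a).

As $s\to0$ we have $N\to0$. The disks $\{f\le t\}$ shrink to the origin as $t\to0$, so $\nabla w\to0$ and $w\to0$ uniformly. Then $\sup J\to1$, and \eqref{two bounds} gives $F\to\Fcr$. By Lemma~\ref{regularity} with $k=2$, $w$ stays bounded in $C^{3+\alpha}_\bdd$. We may therefore apply Theorem~\ref{linear}(ii) to the equation for $w$ itself, with matrix $aA[w,0]$, $b=-\mu$, and $G=0$. It shows that $w\to0$ in $C^{3+\alpha}_\bdd$. Now (b) follows from \eqref{physical}.
\end{proof}

\appendix

\section{Proof of the regularity lemma}\label{app reg}

\begin{proof}[Proof of Lemma~\ref{regularity}]
Here ``bounded in a space'' means that the norm on every box is at most $C(k,\Lambda)$. Put $h=\mu\chi_\delta(w+\delta)$ and $A=D^2\tilde f(\nabla w)$. The derivatives of $\chi_\delta$ are bounded uniformly in $\delta$.

\emph{Step 1: $H^2$.} A difference quotient $U^t$ of $w$ in $x$ solves a linear problem whose matrix is $a$ times an average of $D^2\tilde f$. The forcing is at most $C(|U^t|+|w|+1)$ in absolute value. Test with $\zeta^2U^t$, where $\zeta(x)$ is a cutoff, and absorb the term $\n{\zeta U^t}_\sigma^2$ using \eqref{trace}. It follows that $U=w_x$ is bounded in $H^1$, vanishes on $B$, and satisfies
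\begin{equation}\label{differentiated}
\int_RaA\nabla U\cdot\nabla\varphi=\int_R\widehat{h_x}\,\varphi_z
\end{equation}
for compactly supported $\varphi\in V$. Thus $\partial_x\nabla\tilde f(\nabla w)$ is bounded in $L^2$, and the equation for $w$ bounds $\tilde f_2(\nabla w)$ in $H^1$. By \eqref{truncation}, $w_z$ is a Lipschitz function of $w_x$ and $\tilde f_2(\nabla w)$. So $w$ is bounded in $H^2$, and
\begin{equation}\label{wzz}
aA_{22}w_{zz}=g\rho'h-a'\tilde f_2(\nabla w)-aA_{11}U_x-2aA_{12}U_z.
\end{equation}

\emph{Step 2: $C^{1+\beta}$.} In two dimensions, Step 1 bounds $w$, $U$, and their traces on $T$ in $L^4$. Hence $\widehat{h_x}$ is bounded in $L^4$. Reflect $U$ evenly across $T$ and oddly across $B$. This turns \eqref{differentiated} into an interior equation with bounded measurable coefficients, and Theorem~\ref{linear}(i) bounds $\nabla U$ in $L^p$ for some $p>2$. By \eqref{wzz}, $w$ is bounded in $W^{2,p}$, and so in $C^{1+\beta}$ with $\beta=1-2/p$.

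\emph{Step 3: $C^{3+\alpha}$.} Now $aA$ and $\widehat{h_x}$ are bounded in $C^\beta$. Theorem~\ref{linear}(ii) bounds $U$ in $C^{1+\beta}$, and \eqref{wzz} then bounds $w$ in $C^{2+\beta}$. The same step can now be taken with $\alpha$ in place of $\beta$, which bounds $w$ in $C^{2+\alpha}$. Then $aA$ and $\widehat{h_x}$ are bounded in $C^{1+\alpha}$, so $U$ is bounded in $C^{2+\alpha}$. Since $a',\rho'\in C^{1+\alpha}$, equation \eqref{wzz} bounds $w_{zz}$ in $C^{1+\alpha}$.
\end{proof}

\section{Quoted results}\label{app quotes}

The first result is the Leray--Schauder continuation theorem, in the form given by Rabinowitz \cite[Theorem~3.2]{Ra}.

\begin{theorem}\label{LS}
Let $E$ be a real Banach space. Let $\mathcal G\colon E\times[0,\infty)\to E$ be continuous, map bounded sets to relatively compact sets, and satisfy $\mathcal G(\cdot,0)=0$. Then the component of $(0,0)$ in $\{(w,\mu):w=\mathcal G(w,\mu)\}$ is unbounded.
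\end{theorem}

\begin{theorem}\label{analytic}
Let $\mathcal G$ be a real-analytic map from an open subset of a Banach space into a Banach space. Suppose that $\mathcal G(p)=0$ and that $D\mathcal G(p)$ is Fredholm. Then some neighborhood of $p$ in $\mathcal G^{-1}(0)$ is locally path connected.
\end{theorem}

Indeed, the analytic Lyapunov--Schmidt reduction \cite[Section~8.2]{BT} identifies such a neighborhood with the zero set of a real-analytic map in finite dimensions. By {\L}ojasiewicz \cite{Lo}, that zero set is homeomorphic to a locally finite simplicial complex. See also \cite[Proposition~B.1]{BC}.

Last, we recall two linear estimates. Part (i) is due to Meyers \cite{Me}. Part (ii) is the local Schauder theory for Dirichlet and conormal problems \cite{ADN,Li}, applied on each box.

\begin{theorem}\label{linear}
Let $\mathsf A$ be a bounded, measurable, symmetric, uniformly positive definite matrix field.
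\begin{enumerate}[label=\rm(\roman*)]
\item There is $p\in(2,4]$, depending only on the ellipticity bounds, with the following property. If $U\in H^1$ solves $\dv(\mathsf A\nabla U)=\dv G$ in a disk, with $G\in L^p$, then on any smaller concentric disk $\n{\nabla U}_{L^p}$ is at most $C(\n U_{H^1}+\n G_{L^p})$.
\item Let $j\in\{0,1,2\}$ and $\beta\in(0,1)$, with $\beta\le\alpha$ if $j=2$. Suppose that $\mathsf A,G\in C^{j+\beta}_\bdd(\overline R)$ and $b=b(x)\in C^3_\bdd(\R)$. Let $U\in H^1_\loc(\overline R)$ vanish on $B$ and satisfy
\[
\int_R\mathsf A\nabla U\cdot\nabla\varphi+\ip{bU}\varphi=\int_RG\cdot\nabla\varphi
\]
for all compactly supported $\varphi\in V$. Then
\[
\n U_{C^{j+1+\beta}(R)}\le C\Big(\n G_{C^{j+\beta}(R)}+\sup_Q\n U_{L^2(Q)}\Big),
\]
where the supremum is over all boxes. The constant depends on $\mathsf A$ and $b$ only through their norms and the ellipticity bounds.
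\end{enumerate}
\end{theorem}

\end{document}
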